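# Deciding UCQ Inseparability of Expressive Ontologies

Claude

*Autonomous unpublished manuscript*

## Abstract

When an ontology used for querying data is revised or replaced by a module, one wants to know whether the new version gives the same answers as the old one, for all data and all queries. For the description logic $\mathcal{ALC}$, this inseparability problem is undecidable for conjunctive queries, whereas the case of unions of conjunctive queries (UCQs) was left open. In this paper, we prove that UCQ inseparability is decidable, and N2EXP-complete, for all logics between $\mathcal{ALC}$ and $\mathcal{ALCHI}$. We also obtain a 2EXP procedure for the case where the data is given. Finally, we show that with inverse roles, the smallest dataset that tells two ontologies apart can have non-elementary size.

## 1 Introduction

In ontology-mediated query answering, a query is posed over a dataset (ABox) together with an ontology (TBox), usually written in a description logic (DL). Ontologies are regularly revised, extended, and cut into modules. Such a change is safe if both versions return the same answers for every dataset and every query over the vocabulary of interest. The two TBoxes are then called *query inseparable*.

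For lightweight and Horn DLs, this notion is well understood. It is decidable for dialects of DL-Lite [Kontchakov et al., 2010], for $\mathcal{EL}$ [Lutz and Wolter, 2010], and for expressive Horn DLs with inverse roles [Jung et al., 2020]. For existential rules, it is decidable in the frontier-one case and undecidable in the linear case [Jung et al., 2022].

Less is known in the presence of disjunction. Botoeva et al. [2016; 2019] showed that inseparability in $\mathcal{ALC}$ is undecidable for conjunctive queries (CQs), even when the data is given. They also found that for given data, passing to unions of CQs (UCQs) makes the problem 2EXP-complete. They left open whether UCQ inseparability of $\mathcal{ALC}$ TBoxes, where the data is arbitrary, is decidable. To our knowledge, the question has remained open.

The difficulty is that neither the data nor the query is known. In Horn DLs one can restrict attention to tree-shaped data, but this fails in $\mathcal{ALC}$ (Example 1). Methods from constraint satisfaction handle cyclic data [Bienvenu et al., 2014; Bourhis and Lutz, 2016], but they compare two given queries.

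One step of our proof is an analog of a technique designed for another purpose. To answer counting queries in DL-Lite, Bienvenu, Manière and Thomazo [2020], building on Kostylev and Reutter [2015], shrink a countermodel by merging elements that look alike within the radius of the query. A depth counter in the description of each element helps ensure that no new match appears. We apply such a merging to counterexamples to inseparability, data included. As the radius is unknown, our elements carry unbounded ranks, but we show that only their relative order matters.

Our contributions are as follows:

1. We prove that UCQ inseparability of $\mathcal{ALCHI}$ TBoxes is decidable in nondeterministic double-exponential time (N2EXP), for both arbitrary and rooted UCQs.
2. We give a matching lower bound, which holds already when an $\mathcal{ALC}$ TBox is compared with the empty TBox.
3. We extend the 2EXP upper bound for given data from $\mathcal{ALC}$ to $\mathcal{ALCHI}$.
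4. We show that in $\mathcal{ALCI}$, no elementary function bounds the size of the smallest ABox on which two TBoxes differ.

Every proof that is only sketched in the body is given in full in the appendix.

## 2 Preliminaries

We fix notation and refer to [Baader et al., 2017] for background.

**Syntax and Semantics.** A *role* is a role name $r$ or its inverse $r^-$. *Concepts* are built from $\top$ and concept names using $\neg C$, $C\sqcap D$ and $\exists R.C$, with $R$ a role. We use $\bot,\sqcup,\forall$ as abbreviations. An $\mathcal{ALCHI}$ *TBox* $\mathcal T$ is a finite set of concept inclusions $C\sqsubseteq D$ and role inclusions $R\sqsubseteq S$. The logic $\mathcal{ALCI}$ has no role inclusions, and $\mathcal{ALC}$ has no inverse roles either. We write $\sqsubseteq_{\mathcal T}$ for the reflexive transitive closure of the role inclusions of $\mathcal T$ and their inverses.

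An *ABox* $\mathcal A$ is a finite non-empty set of assertions $A(a)$ and $r(a,b)$. Its individuals form the set $\mathsf{Ind}(\mathcal A)$ and are interpreted as themselves. We call $\mathcal A$ *consistent with* $\mathcal T$ if the knowledge base (KB) $(\mathcal T,\mathcal A)$ has a model.

**Queries.** A *signature* $\Sigma$ is a finite set of concept and role names. A $\Sigma$-CQ is an existentially quantified conjunction of atoms $A(x)$ and $r(x,y)$ over $\Sigma$. A $\Sigma$-UCQ $q(\mathbf x)$ is a finite disjunction of $\Sigma$-CQs whose free variables are among $\mathbf x$. It is *rooted* if, in each disjunct, every variable is connected to a free variable. For a tuple $\mathbf a$ over $\mathsf{Ind}(\mathcal A)$, we write $(\mathcal T,\mathcal A)\models q(\mathbf a)$ if $q(\mathbf a)$ holds in all models.

**Types.** Let $\mathsf{cl}(\mathcal T)$ consist of the subconcepts of $\mathcal T$ and the concept names of the signatures under consideration. A *$\mathcal T$-type* is a set $\{C\in\mathsf{cl}(\mathcal T)\mid e\in C^{\mathcal I}\}$, for an element $e$ of a model $\mathcal I$ of $\mathcal T$. The types can be listed in exponential time. The concepts $\exists R.C$ in a type are its *demands*.

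We write $t\to_R t'$ if the following hold whenever $R\sqsubseteq_{\mathcal T}S$:

- if $\exists S.C\in\mathsf{cl}(\mathcal T)$ and $C\in t'$, then $\exists S.C\in t$;
- if $\exists S^-.C\in\mathsf{cl}(\mathcal T)$ and $C\in t$, then $\exists S^-.C\in t'$.

For a demand $\exists R.C\in t$, the set $\mathsf{succ}(t,\exists R.C)=\{t'\mid C\in t',\ t\to_R t'\}$ is non-empty. A routine induction on concepts gives:

**Lemma 1.** *Let $\mathcal I$ satisfy the role inclusions of $\mathcal T$, and assign a $\mathcal T$-type $t_e$ to each element $e$. Suppose that:*

- *$e\in A^{\mathcal I}$ iff $A\in t_e$, for all concept names $A\in\mathsf{cl}(\mathcal T)$;*
- *$(e,e')\in R^{\mathcal I}$ implies $t_e\to_R t_{e'}$;*
- *for each $\exists R.C\in t_e$, there is $(e,e')\in R^{\mathcal I}$ with $C\in t_{e'}$.*

*Then $\mathcal I$ is a model of $\mathcal T$ in which each $e$ has type $t_e$.*

A *typing* of $\mathcal A$ maps each individual $a$ to a type $c(a)$, so that $A\in c(a)$ for all $A(a)\in\mathcal A$ and $c(a)\to_r c(b)$ for all $r(a,b)\in\mathcal A$. A typing extends to a *forest model* as follows. For each element of type $t$ and each demand $\exists R.C\in t$, add a fresh $R$-child with a type from $\mathsf{succ}(t,\exists R.C)$, and repeat. Then interpret concept names according to the types and close under the role inclusions. By Lemma 1, $\mathcal A$ is consistent with $\mathcal T$ iff it has a typing.

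## 3 Query Inseparability

We use the definition of Botoeva et al. [2019].

**Definition 1.** Let $\Theta=(\Sigma_a,\Sigma_q)$ be a pair of signatures. A $\Sigma_a$-ABox $\mathcal A$ *separates* $\mathcal T_2$ from $\mathcal T_1$ if it is consistent with both TBoxes and, for some $\Sigma_q$-UCQ $q$ and tuple $\mathbf a$,
$$(\mathcal T_2,\mathcal A)\models q(\mathbf a)\quad\text{and}\quad(\mathcal T_1,\mathcal A)\not\models q(\mathbf a).$$
If there is no such ABox, then $\mathcal T_1$ *$\Theta$-entails* $\mathcal T_2$. Two TBoxes are *$\Theta$-inseparable* if each $\Theta$-entails the other. The *rooted variant* of these notions admits only rooted UCQs.

**Example 1.** Let $\Sigma_a=\Sigma_q=\{r\}$ and $\mathcal T_1=\emptyset$, and let $\mathcal T_2$ consist of
$$\top\sqsubseteq C_1\sqcup C_2\sqcup C_3\sqcup Z,\qquad C_i\sqcap\exists r.C_i\sqsubseteq\bot\quad(1\le i\le 3),\qquad Z\sqsubseteq\exists r.Z.$$

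- A 3-colorable ABox expands to a model of $\mathcal T_2$ without new edges. Hence no tree-shaped ABox separates.
- The ABox $\{r(a_i,a_j)\mid 1\le i<j\le4\}$ separates. It has no path with four edges, but $\mathcal T_2$ entails one, since some individual must belong to $Z$.
- Its quotient $\{r(a,a)\}$ does not separate, so elements cannot be merged freely.

We now fix $\Theta$ and two $\mathcal{ALCHI}$ TBoxes $\mathcal T_1,\mathcal T_2$, which we may assume satisfiable. The letter $u$ denotes $\mathcal T_1$-types. The letter $t$ ranges over the set $\mathsf{Tp}$ of $\mathcal T_2$-types, and $m=|\mathsf{Tp}|$. Typings refer to $\mathcal T_2$ unless stated otherwise.

Let $\mathsf{vis}(R)$ be the set of roles $S$ over $\Sigma_q$, inverses included, with $R\sqsubseteq_{\mathcal T_2}S$. A demand $\exists R.C\in t$ is *visible* if $\mathsf{vis}(R)\neq\emptyset$, and *hidden* otherwise. In the rooted variant, the *tested* demands are the visible ones. In the general variant, all demands are tested.

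The formula $\varphi_{t,n}$ describes what a query can see within radius $n$ of an element of type $t$. Let $\varphi_{t,0}$ be true, and put
$$\varphi_{t,n+1}(x)=\bigwedge_{A\in t\cap\Sigma_q}A(x)\ \wedge\bigwedge_{\exists R.C\in t\text{ tested}}\exists y\Big(\bigwedge_{S\in\mathsf{vis}(R)}S(x,y)\wedge\bigvee_{t'\in\mathsf{succ}(t,\exists R.C)}\varphi_{t',n}(y)\Big).$$
By induction, $\varphi_{t,n+1}$ implies $\varphi_{t,n}$. For $\mathcal A$ consistent with $\mathcal T_2$, define
$$q_{\mathcal A,n}=\bigvee_{c\text{ typing of }\mathcal A}\ \bigwedge_{a\in\mathsf{Ind}(\mathcal A)}\varphi_{c(a),n}(a).$$
Unless it is trivially true, this sentence is equivalent to a $\Sigma_q$-UCQ applied to the individuals of $\mathcal A$. In the rooted variant, that UCQ is rooted.

Call $\mathcal I$ *role-correct* for $\mathcal A$ if it contains $\mathsf{Ind}(\mathcal A)$ and $(a,b)\in S^{\mathcal I}$ for all $r(a,b)\in\mathcal A$ and $S\in\mathsf{vis}(r)$. The next lemma is a form of the homomorphism criterion of Botoeva et al. [2019].

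**Lemma 2.** *Let $\mathcal A$ be consistent with $\mathcal T_2$. Then $(\mathcal T_2,\mathcal A)\models q_{\mathcal A,n}$ for all $n$. If a role-correct interpretation satisfies every $q_{\mathcal A,n}$, then it satisfies every $\Sigma_q$-UCQ $q(\mathbf a)$ entailed by $(\mathcal T_2,\mathcal A)$ (every rooted one, in the rooted variant).*

One simple kind of separation can be treated directly. Suppose that $r\in\Sigma_a$, that $\{r(a,b)\}$ with $a\ne b$ is consistent with both TBoxes, and that $r\not\sqsubseteq_{\mathcal T_1}S$ for some $S\in\mathsf{vis}(r)$. Then this ABox separates, because $S(a,b)$ fails in a forest model for $\mathcal T_1$. We test for this in exponential time and assume in Section 4 that it does not occur. Consequently, if a $\Sigma_a$-ABox $\mathcal A$ is consistent with both TBoxes, then all models of $(\mathcal T_1,\mathcal A)$ are role-correct for $\mathcal A$.

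## 4 Inseparability of TBoxes

Table 1 places our complexity results next to the known ones.

| | CQs | UCQs, arbitrary or rooted |
|---|---|---|
| KBs, $\mathcal{ALC}$ | undecidable† | 2EXP-complete† |
| KBs, $\mathcal{ALCHI}$ | undecidable† | **in 2EXP** |
| TBoxes, $\mathcal{ALC}$ to $\mathcal{ALCHI}$ | undecidable† | **N2EXP-complete** |

*Table 1: Complexity of query inseparability. Entries marked † follow from [Botoeva et al., 2019].*

### 4.1 Upper Bound

**Theorem 1.** *In $\mathcal{ALCHI}$, $\Theta$-entailment and $\Theta$-inseparability are in N2EXP, in both variants.*

The proof has three steps. We annotate a counterexample so that elements with equal annotations can be merged. We then show that the numbers in the annotations matter only through their order. Finally, we compute which orders occur.

The annotation of an element records which formulas $\varphi_{t,n}$ fail there, and why. A failure may rest on failures at neighboring elements, and *ranks* prevent circular justifications of this kind. Through a hidden demand, it may also rest on types that fail everywhere. *Stages* keep track of this second kind of dependence.

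Call a role *relevant* if its name occurs in $\mathcal T_1$, $\Sigma_a$ or $\Sigma_q$. A *link* is a non-empty set $L$ of relevant roles that is closed upwards under $\sqsubseteq_{\mathcal T_1}$. We put $L^-=\{R^-\mid R\in L\}$. A *schedule* is a map $\gamma:\mathsf{Tp}\to\{0,\dots,m,\infty\}$. In the rooted variant, the only schedule is the constant map $\infty$.

**Definition 2.** A *$\gamma$-certificate* $G$ consists of labeled nodes and a set of edges $(v,L,w)$, where $L$ is a link. Loops and parallel edges are allowed. The label of a node $v$ comprises:

- a $\mathcal T_1$-type $u_v$ and a $\mathcal T_2$-type $\kappa_v$;
- a set $D_v\subseteq\mathsf{Tp}$ of *refuted* types;
- for each $t\in D_v$, a *reason*, a *stage* $s_v(t)\in\{0,\dots,m\}$ and a *rank* $\rho_v(t)\in\mathbb N$, where $\rho_v$ is injective.

The following conditions must hold.

- **(C1)** If $(v,L,w)$ is an edge, then so is $(w,L^-,v)$, and $u_v\to_R u_w$ for all $R\in L$.
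- **(C2)** For each $\exists R.C\in u_v$, there is an edge $(v,L,w)$ with $R\in L$ and $C\in u_w$.
- **(C3)** The reason for $t\in D_v$ is one of the following:
  - **(a)** a concept name $A\in t\cap\Sigma_q$ with $A\notin u_v$;
  - **(b)** a visible demand $\exists R.C\in t$ such that, for all edges $(v,L,w)$ with $\mathsf{vis}(R)\subseteq L$ and all $t'\in\mathsf{succ}(t,\exists R.C)$, we have $t'\in D_w$, $s_w(t')\le s_v(t)$ and $\rho_w(t')<\rho_v(t)$;
  - **(c)** a hidden demand $\exists R.C\in t$ such that $\gamma(t')<s_v(t)$ for all $t'\in\mathsf{succ}(t,\exists R.C)$.
- **(C4)** If $\gamma(t)\ne\infty$, then $t\in D_v$ and $s_v(t)\le\gamma(t)$ for all nodes $v$.

The types $\kappa_v$ serve to select data that is consistent with $\mathcal T_2$. The *data of $G$* is the set $\mathcal A_G$, possibly empty or infinite, of the following $\Sigma_a$-assertions:

- $A(v)$, whenever $A\in u_v\cap\kappa_v$;
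- $r(v,w)$, whenever $\kappa_v\to_r\kappa_w$ and some edge $(v,L,w)$ has $r\in L$.

An *escape* of $G$ is a typing $c$ of $\mathcal A_G$ with $c(v)\notin D_v$ for all $v\in\mathsf{Ind}(\mathcal A_G)$. We call $G$ *separating* if it has no escape.

The *merge* of $G$ identifies all nodes with equal labels, and its edges are the images of the edges of $G$. It plays the part of the reduced interleaving of Bienvenu et al. [2020].

**Lemma 3.** *The merge of a $\gamma$-certificate $G$ is a $\gamma$-certificate. It is finite if the ranks of $G$ are bounded, and it is separating if $G$ is.*

*Proof.* Edges remain closed under inversion, and the witnesses for (C2) are retained. Every other requirement concerns a single label, or a link and the labels at its two ends. Bounded ranks leave only finitely many labels. Finally, the quotient map preserves labels and assertions, so composing it with an escape of the merge gives an escape of $G$. ∎

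**Lemma 4.** *Some ABox separates $\mathcal T_2$ from $\mathcal T_1$ iff there is a finite separating $\gamma$-certificate for some schedule $\gamma$.*

*Proof sketch.* By Lemma 2, a countermodel falsifies some $q_{\mathcal A,n}$. We rank each type at each element by the least radius at which its formula fails, and then merge. Conversely, we replace each node of a certificate by many copies and distribute the links among them at random. This removes loops and parallel edges without creating an escape. ∎

Lemma 4 does not bound the ranks, so the next step is to forget their values.

**Definition 3.** The *profile* $\pi_v$ of a node $v$ is its label, with $\rho_v$ replaced by the linear order that it induces on $D_v$. The *profile ABox* $\mathcal A_\gamma$ consists of all $A(\pi_v)$ with $A(v)\in\mathcal A_G$ and all $r(\pi_v,\pi_w)$ with $r(v,w)\in\mathcal A_G$, where $G$ ranges over the finite $\gamma$-certificates. An *escape* of $\mathcal A_\gamma$ is a typing that maps no profile to one of its refuted types.

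Identifying nodes with equal profiles need not produce a certificate, since it may create a loop as in Example 1. Nevertheless, $\mathcal A_\gamma$ gives the right answer. The argument follows the use of Ramsey theory to obtain order-invariant solutions of infinite constraint systems [Klin et al., 2015].

**Lemma 5.** *There is a finite separating $\gamma$-certificate iff $\mathcal A_\gamma$ has no escape.*

*Proof.* If $c$ is an escape of $\mathcal A_\gamma$, then $v\mapsto c(\pi_v)$ is an escape of every finite $\gamma$-certificate.

Conversely, suppose that every finite $\gamma$-certificate has an escape. Disjoint unions of $\gamma$-certificates are $\gamma$-certificates. We can therefore fix a single finite one, $G$, that produces all assertions of $\mathcal A_\gamma$. Choose $N\ge m$ larger than all ranks of $G$, and let $n$ be large.

For each $N$-element set $X\subseteq\{1,\dots,n\}$, let $G_X$ be a copy of $G$ whose ranks are moved along the increasing bijection $\{0,\dots,N-1\}\to X$. This is a $\gamma$-certificate with the same profiles. Let $H$ be the merge of the disjoint union of all $G_X$. By Lemma 3 and our assumption, $H$ has an escape $c$.

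A label is determined by its profile $\pi$ and its set $Y$ of ranks, so we write the nodes of $H$ as pairs $(\pi,Y)$. Color each $Y\subseteq\{1,\dots,n\}$ of size at most $m$ with the partial function $\pi\mapsto c(\pi,Y)$. The number of colors is bounded independently of $n$. By Ramsey's theorem, if $n$ is large enough, there is an $N$-element set $X$ such that the color of $Y\subseteq X$ depends only on $|Y|$.

The profile of a node determines how many ranks it has. On the individuals coming from $G_X$, the value of $c$ thus depends only on the profile. Since $G_X$ produces every assertion of $\mathcal A_\gamma$, this defines an escape of $\mathcal A_\gamma$. ∎

**Lemma 6.** *Given $\gamma$, one can compute in double-exponential time both $\mathcal A_\gamma$ and the set of profiles occurring in finite $\gamma$-certificates.*

*Proof sketch.* A finite graph labeled with profiles admits suitable ranks iff the required inequalities contain no cycle. This can be expressed by a two-variable guarded fixpoint sentence of exponential size. We then apply the finite satisfiability test of Bárány and Bojańczyk [2012]. ∎

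*Proof of Theorem 1.* By Lemmas 4 and 5, $\mathcal T_1$ $\Theta$-entails $\mathcal T_2$ iff every $\mathcal A_\gamma$ has an escape. As $m$ is at most exponential, there are at most double-exponentially many schedules and profiles. We compute all $\mathcal A_\gamma$ by Lemma 6, and guess and verify an escape for each. For inseparability, we do this in both directions. ∎

### 4.2 Lower Bound

**Theorem 2.** *In $\mathcal{ALC}$, $\Theta$-entailment and $\Theta$-inseparability are N2EXP-hard in both variants, even if $\mathcal T_1=\emptyset$ and $\Sigma_a=\Sigma_q$.*

*Proof sketch.* We reduce from tiling a square of side $2^{2^n}$. As in [Bourhis and Lutz, 2016], each cell stores its coordinates in a binary tree of depth $n$. The TBox requires a cell either to carry a tile or to generate a pattern that describes a counting error. If the data does not contain this error, a query can detect the pattern. ∎

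## 5 Inseparability of Knowledge Bases

We next suppose that the data is given. Let $\mathcal K_1=(\mathcal T_1,\mathcal A_1)$ and $\mathcal K_2=(\mathcal T_2,\mathcal A_2)$ be satisfiable KBs with $\mathsf{Ind}(\mathcal A_2)\subseteq\mathsf{Ind}(\mathcal A_1)$. We say that $\mathcal K_1$ *$\Sigma_q$-entails* $\mathcal K_2$ if $\mathcal K_2\models q(\mathbf a)$ implies $\mathcal K_1\models q(\mathbf a)$ for all (rooted) $\Sigma_q$-UCQs. The upper bound that Botoeva et al. [2019] proved for $\mathcal{ALC}$ survives the addition of inverse roles and role inclusions.

**Theorem 3.** *In $\mathcal{ALCHI}$, $\Sigma_q$-entailment of KBs is in 2EXP, in both variants.*

*Proof sketch.* We keep the individuals of $\mathcal A_1$ apart and try all ways of assigning them profiles. Each individual receives a private certificate for its profile. The order in the profile summarizes all chains of inequalities through that certificate, so acyclicity can be checked on the ABox alone. ∎

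## 6 Smallest Separating ABoxes

Ramsey's theorem makes the separating ABoxes of Section 4 very large. With inverse roles, this cannot be avoided. Put $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$.

**Theorem 4.** *Let $\Sigma_a=\Sigma_q=\{r\}$ and fix $j$. There are $\mathcal{ALCI}$ TBoxes $\mathcal T^n$ of size $O(n\log n)$ such that some ABox separates $\mathcal T^n$ from the empty TBox, but every such ABox has $\Omega(\exp_j(n))$ individuals. This holds in both variants.*

*Proof sketch.* We modify Example 1 so that the infinite path may follow edges in both directions. If there is no such path, then the ranks of adjacent individuals must interleave. Graphs with this property have unbounded chromatic number, but it grows at most like an iterated logarithm of their size. ∎

In particular, enumerating candidate ABoxes cannot give an elementary decision procedure.

## 7 Conclusion & Future Work

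We have shown that UCQ inseparability of TBoxes is N2EXP-complete from $\mathcal{ALC}$ up to $\mathcal{ALCHI}$, although the same problem is undecidable for CQs. The procedure runs in elementary time because it never builds a separating ABox.

Two questions seem natural. The first is whether decidability extends to nominals or transitive roles. Our use of disjoint unions and of conditions on single edges does not cover them. The second is the size of the smallest separating ABoxes in $\mathcal{ALC}$, since Theorem 4 relies on inverse roles.

## A Proofs for Section 3

**Proof of Lemma 2.** In a model of $(\mathcal T_2,\mathcal A)$, every element of type $t$ satisfies $\varphi_{t,n}$, by induction on $n$. The types of the individuals form a typing, which proves the first statement.

For the second, let $\mathcal I$ be role-correct and satisfy all $q_{\mathcal A,n}$. By passing to an elementary extension, we may assume that $\mathcal I$ is $\omega$-saturated. Call $(e,t)$ *alive* if $\mathcal I\models\varphi_{t,n}(e)$ for all $n$. There are finitely many typings, and the formulas get stronger as $n$ grows. Hence a single typing $c$ makes all pairs $(a,c(a))$ alive.

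Let $(e,t)$ be alive and let $\exists R.C\in t$ be tested. By saturation, one element $e'$ witnesses the corresponding conjunct of $\varphi_{t,n+1}(e)$ for all $n$. As $\mathsf{succ}(t,\exists R.C)$ is finite, it contains some $t'$ with $(e',t')$ alive.

We now build a forest model $\mathcal J$ of $(\mathcal T_2,\mathcal A)$ from $c$, along with a map $h$ into $\mathcal I$ that fixes the individuals. Suppose that $x$ has type $t$ and that $(h(x),t)$ is alive. For a tested demand, choose $e'$ and $t'$ as above, give the child type $t'$, and map it to $e'$. For an untested demand, build the subtree arbitrarily and leave $h$ undefined on it.

On its domain, $h$ preserves all $\Sigma_q$-atoms. For role atoms between individuals, this is role-correctness. In the general variant, $h$ is total. In the rooted variant, no $\Sigma_q$-edge leaves the domain of $h$, so that domain contains every match of a rooted query at individuals. In both cases, $\mathcal J\models q(\mathbf a)$ implies $\mathcal I\models q(\mathbf a)$. ∎

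## B Proofs for Section 4

Let $L^{\mathcal I}(e,e')$ be the set of relevant roles $R$ with $(e,e')\in R^{\mathcal I}$. We first show how to pass from interpretations to certificates and back.

**Lemma 7.** *Let $\mathcal I\models\mathcal T_1$, let $n\in\mathbb N$, and choose any $\kappa_e\in\mathsf{Tp}$ for each element $e$. For some schedule $\gamma$, these choices extend to a $\gamma$-certificate on the domain of $\mathcal I$, with bounded ranks, in which:*

- *$u_e$ is the $\mathcal T_1$-type of $e$;*
- *the edges are the triples $(e,L^{\mathcal I}(e,e'),e')$ with $L^{\mathcal I}(e,e')\neq\emptyset$;*
- *$D_e=\{t\mid\mathcal I\not\models\varphi_{t,n}(e)\}$.*

*Proof.* Conditions (C1) and (C2) hold because $\mathcal I\models\mathcal T_1$.

For $t\in D_e$, let $d(e,t)\in\{1,\dots,n\}$ be the least $i$ such that $\varphi_{t,i}(e)$ fails. As the reason, take the concept name or demand of a failing conjunct of that formula. Number the types from $0$ to $m-1$, and let $\rho_e(t)$ be $m\cdot d(e,t)$ plus the number of $t$.

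Put $g(t)=\max_e d(e,t)$ if $t$ belongs to every $D_e$, and $g(t)=\infty$ otherwise. Define
$$\nu(i)=|\{t\mid g(t)<i\}|,\qquad s_e(t)=\nu(d(e,t)).$$
In the general variant, put $\gamma(t)=\nu(g(t))$ when $g(t)$ is finite. In all other cases, put $\gamma(t)=\infty$. Since $\nu$ is monotone, (C4) holds.

It remains to check (C3). If the reason is a concept name, then (a) holds. If it is a visible demand, then $d(e',t')<d(e,t)$ for all $e'$ and $t'$ considered in (b), which gives both inequalities. If it is a hidden demand, we are in the general variant, and $d(e',t')<d(e,t)$ for all elements $e'$ and all successor types $t'$. Thus $g(t')<d(e,t)$. The type $t'$ is then counted in $\nu(d(e,t))$ but not in $\nu(g(t'))$, so $\gamma(t')<s_e(t)$. ∎

An interpretation $\mathcal I$ *realizes* a certificate via a map $p$ from elements to nodes if:

- **(R1)** $e\in A^{\mathcal I}$ iff $A\in u_{p(e)}$, and only relevant roles are non-empty;
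- **(R2)** if $L^{\mathcal I}(e,e')\ne\emptyset$, then $(p(e),L^{\mathcal I}(e,e'),p(e'))$ is an edge;
- **(R3)** for each $e$ and each edge $(p(e),L,w)$, some $e'$ has $p(e')=w$ and $L^{\mathcal I}(e,e')=L$.

**Lemma 8.** *If $\mathcal I$ realizes a finite $\gamma$-certificate via $p$, then $\mathcal I\models\mathcal T_1$. Moreover, there is $n$ such that $\mathcal I\not\models\varphi_{t,n}(e)$ for all $e$ and all $t\in D_{p(e)}$.*

*Proof.* The role inclusions hold because links are closed upwards. By (C1) and (C2), Lemma 1 then gives $\mathcal I\models\mathcal T_1$.

List the finitely many pairs $(s_v(t),\rho_v(t))$ in increasing lexicographic order. We show by induction on $i\geq1$ that if the pair of $v$ and $t$ comes $i$-th, then $\varphi_{t,i}(e)$ fails whenever $p(e)=v$. We distinguish the cases of (C3).

- In case (a), the conjunct $A(e)$ fails.
- In case (b), let $\mathsf{vis}(R)\subseteq L^{\mathcal I}(e,e')$. By (R2), every successor type $t'$ is refuted at $p(e')$ with an earlier pair. Hence $\varphi_{t',i-1}(e')$ fails, and the conjunct for the demand has no witness.
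- In case (c), condition (C4) shows that every successor type is refuted at every node with a smaller stage. Again the conjunct has no witness.

It suffices to let $n$ be the length of the list. ∎

**Proof of Lemma 4.**

**(⇒)** Let $\mathcal A$ separate, and let $\mathcal I$ be a model of $(\mathcal T_1,\mathcal A)$ that falsifies the separating query. It is role-correct, so by Lemma 2 it falsifies some $q_{\mathcal A,n}$. Apply Lemma 7, choosing the $\kappa_e$ so that they extend a typing of $\mathcal A$. The resulting certificate $G$ satisfies $\mathcal A\subseteq\mathcal A_G$.

An escape of $G$ would restrict to a typing $c$ of $\mathcal A$ with $\mathcal I\models\varphi_{c(a),n}(a)$ for all $a$, which is impossible. So $G$ is separating. By Lemma 3, its merge is finite and separating.

**(⇐)** Let $G$ be finite and separating, with node set $V$ and at most $\ell$ edges, where $\ell\ge2$. We use a simple case of the random construction of Feder and Vardi [1998].

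The domain of $\mathcal I$ is $V\times\{1,\dots,M\}$, the map $p$ is the first projection, and concept names are interpreted by (R1). Consider each unordered pair of distinct elements, written in some order as $e,e'$. If there are edges $(p(e),L,p(e'))$, choose one uniformly and independently, and set $L^{\mathcal I}(e,e')=L$.

Put $\mu=M/m$. For large $M$, some outcome has the following properties for every edge $(v,L,w)$:

1. Every copy $e$ of $v$ has $L^{\mathcal I}(e,e')=L$ for some copy $e'$ of $w$.
2. If $X$ and $Y$ are sets of at least $\mu$ copies of $v$ and of $w$ respectively, then $L^{\mathcal I}(e,e')=L$ for some $e\in X$ and $e'\in Y$.

Indeed, a given ordered pair of distinct copies receives $L$ with probability at least $1/\ell$. The probability of failure is therefore at most
$$\ell M(1-1/\ell)^{M-1}+\ell\,4^M(1-1/\ell)^{\mu(\mu-1)/2},$$
which tends to $0$. Fix such an outcome. By Property 1, $\mathcal I$ realizes $G$.

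Let $\mathcal A$ contain $A(e)$ whenever $A(p(e))\in\mathcal A_G$. Let it also contain $r(e,e')$ whenever $r\in\Sigma_a$, $(e,e')\in r^{\mathcal I}$ and $\kappa_{p(e)}\to_r\kappa_{p(e')}$. By Property 1, the individuals of $\mathcal A$ are exactly the copies of individuals of $\mathcal A_G$. There is at least one, as $G$ has no escape. The model $\mathcal I$ and the typing $e\mapsto\kappa_{p(e)}$ show that $\mathcal A$ is consistent with both TBoxes.

Take $n$ from Lemma 8, and suppose that $\mathcal I\models q_{\mathcal A,n}$. Then $\mathcal A$ has a typing $c$ with $c(e)\notin D_{p(e)}$ for all individuals $e$. For $v\in\mathsf{Ind}(\mathcal A_G)$, let $c^*(v)$ be a type that $c$ assigns to at least $\mu$ copies of $v$. By Property 2, $c^*$ respects the role assertions of $\mathcal A_G$. It also respects the concept assertions and avoids refuted types, so it is an escape of $G$. This is a contradiction. Hence $\mathcal I\not\models q_{\mathcal A,n}$, and $\mathcal A$ separates by Lemma 2. ∎

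A *pre-certificate* is a finite graph, labeled with profiles, that satisfies (C1)–(C4) without the inequality on ranks. Its *dependency graph* has the vertices $(v,t)$ with $t\in D_v$, and two kinds of arcs:

- $(v,t)\to(v,t')$, if $t'$ precedes $t$ in the profile of $v$;
- $(v,t)\to(w,t')$, if (C3b) requires $\rho_w(t')<\rho_v(t)$.

A pre-certificate comes from a certificate iff its dependency graph is acyclic. Indeed, ranks decrease along arcs, and a topological numbering of an acyclic graph provides ranks.

**Proof of Lemma 6.** We use the following theorem of Bárány and Bojańczyk [2012], which builds on [Bojańczyk, 2002]: *for sentences of guarded fixpoint logic of bounded width, the existence of a finite model is decidable in exponential time.* Our sentences use two variables.

It suffices to answer double-exponentially many questions of the following forms. Does some finite $\gamma$-certificate have a node of profile $\pi$? Does one have an edge $(v,L,w)$ with $\pi_v=\pi$ and $\pi_w=\pi'$?

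We use a unary predicate $\mathit{Node}$ and a binary predicate $E_L$ for each link. Profiles are described by exponentially many unary predicates, one for each statement of the following forms:

- $u_x=u$, $\ \kappa_x=t$, $\ t\in D_x$, and $s_x(t)=i$;
- $\mathit{Why}_{t,C}(x)$, meaning that $t\in D_x$ has reason $C$;
- $\mathit{Before}_{t',t}(x)$, meaning that $t'$ precedes $t$ in $D_x$.

A guarded two-variable sentence of exponential size states that these predicates hold only on nodes and describe a pre-certificate with the desired node or edge.

To express acyclicity, we require every node to have a $\mathit{Slot}_t$-successor for each $t$. Let $X$ be a unary fixpoint variable. Abbreviate $\forall y\,(\mathit{Slot}_t(x,y)\to X(y))$ by $\mathit{Done}_t(x)$, and likewise with $x$ and $y$ exchanged. Let $\psi_t(x)$ be the conjunction of all formulas
$$\mathit{Before}_{t',t}(x)\to\mathit{Done}_{t'}(x)$$
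and, for visible $\exists R.C\in t$, links $L\supseteq\mathsf{vis}(R)$ and $t'\in\mathsf{succ}(t,\exists R.C)$, all formulas
$$\mathit{Why}_{t,\exists R.C}(x)\to\forall y\,(E_L(x,y)\to\mathit{Done}_{t'}(y)).$$
We add the sentence
$$\forall y\ \Big[\mathrm{lfp}_{X,y}\ \bigwedge_t\forall x\,(\mathit{Slot}_t(x,y)\to\psi_t(x))\Big](y).$$

A pre-certificate with an acyclic dependency graph becomes a finite model once we add a fresh slot for each pair $(v,t)$. Conversely, take a finite model. Assign to $(v,t)$ the first iteration at which some $\mathit{Slot}_t$-successor of $v$ enters the fixpoint. These numbers decrease strictly along arcs, so the dependency graph is acyclic.

The whole sentence has exponential size, so each question is answered in double-exponential time. ∎

**Proof of Theorem 2.** An instance of the tiling problem consists of a finite set of tiles, horizontal and vertical compatibility relations $H$ and $V$, a tile $d_0$, and a number $n\ge1$ in unary. It asks whether the square of side $2^{2^n}$ has a tiling that respects $H$ and $V$ and places $d_0$ at $(0,0)$. This problem is N2EXP-complete by the usual encoding of machine runs (see [Börger et al., 1997]).

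An *address* is a number $i<2^n$, with binary digits $i_n\dots i_1$. For a position $p$ of the square, let $p[i]\in\{0,1\}^2$ consist of the $i$-th bits of its two coordinates. A tuple $(i,j,\alpha,\beta,\alpha',\beta')$ of two addresses and four pairs of bits is *$\mathsf h$-bad* if one of the following holds:

- $\alpha_2\ne\alpha'_2$;
- $i=0$ and $\alpha_1=\alpha'_1$;
- $j=i+1$, and exactly one of $\beta_1\ne\beta'_1$ and $(\alpha_1,\alpha'_1)=(1,0)$ is true;
- $i=2^n-1$ and $(\alpha_1,\alpha'_1)=(1,0)$.

By the rules of binary increment, $p'\neq p+(1,0)$ iff some tuple $(i,j,p[i],p[j],p'[i],p'[j])$ is $\mathsf h$-bad. We define *$\mathsf v$-bad* tuples by exchanging the two components of each pair.

The signature $\Sigma=\Sigma_a=\Sigma_q$ contains the roles $\mathsf h,\mathsf v,\mathsf s_0,\mathsf s_1$ and the concept names $\mathit{Cell}$ and $B_\alpha$, for $\alpha\in\{0,1\}^2$. An element *shows $\alpha$ at $i$* if a path labeled $\mathsf s_{i_n}\dots\mathsf s_{i_1}$ leads from it into $B_\alpha$.

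All other concept names lie outside $\Sigma$. The names $P_1,\dots,P_n$ and $Q_1,\dots,Q_n$ store two addresses $i$ and $j$. For $r\in\{\mathsf h,\mathsf v\}$, let $\mathit{Bad}^r_{\alpha\beta\alpha'\beta'}$ be a Boolean combination of these names, of polynomial size, stating that $(i,j,\alpha,\beta,\alpha',\beta')$ is $r$-bad.

The TBox $\mathcal T_2$ has three groups of axioms, in which $1\le k\le n$. The first group forces each cell with a full tree to choose between an error and a tile:
$$B_\alpha\sqsubseteq F_0,\qquad \exists\mathsf s_0.F_{k-1}\sqcap\exists\mathsf s_1.F_{k-1}\sqsubseteq F_k,\qquad \mathit{Cell}\sqcap F_n\sqsubseteq\mathit{Err}\sqcup\bigsqcup_d T_d,$$
$$T_d\sqcap\exists\mathsf h.T_{d'}\sqsubseteq\bot\ \text{ for }(d,d')\notin H,\qquad T_d\sqcap\exists\mathsf v.T_{d'}\sqsubseteq\bot\ \text{ for }(d,d')\notin V.$$

The second group generates paths that follow a stored address. For $Z\in\{P,Q\}$ and all four roles $r$, it contains
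$$Z_k\sqsubseteq\forall r.(\neg\mathit{New}\sqcup Z_k),\qquad\neg Z_k\sqsubseteq\forall r.(\neg\mathit{New}\sqcup\neg Z_k),\qquad W^Z_{\alpha,0}\sqsubseteq B_\alpha,$$
$$W^Z_{\alpha,k}\sqsubseteq\big(\neg Z_k\sqcap\exists\mathsf s_0.(\mathit{New}\sqcap W^Z_{\alpha,k-1})\big)\sqcup\big(Z_k\sqcap\exists\mathsf s_1.(\mathit{New}\sqcap W^Z_{\alpha,k-1})\big).$$
Thus an element of $W^Z_{\alpha,n}$ shows $\alpha$ at its $Z$-address.

The third group asks for evidence of each choice other than $d_0$:
$$T_d\sqsubseteq\bigsqcup_{\alpha\ne(0,0)}W^P_{\alpha,n}\quad\text{for }d\ne d_0,$$
$$\mathit{Err}\sqsubseteq\bigsqcup_{r\in\{\mathsf h,\mathsf v\},\,\alpha,\beta,\alpha',\beta'}\Big(\mathit{Bad}^r_{\alpha\beta\alpha'\beta'}\sqcap W^P_{\alpha,n}\sqcap W^Q_{\beta,n}\sqcap\exists r.(\mathit{New}\sqcap W^P_{\alpha',n}\sqcap W^Q_{\beta',n})\Big).$$

The TBox has polynomial size and trivially $\Theta$-entails the empty TBox. It therefore suffices to prove the following.

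**Claim.** In both variants, a tiling exists iff $\emptyset$ $\Theta$-entails $\mathcal T_2$.

**(⇒)** Let $\tau$ be a tiling and $\mathcal A$ a $\Sigma$-ABox, viewed as an interpretation. We build a model of $(\mathcal T_2,\mathcal A)$ with a $\Sigma$-homomorphism $f$ into $\mathcal A$ that fixes the individuals. Every entailed $\Sigma$-UCQ then holds in $\mathcal A$, as required.

Interpret the $F_k$ on $\mathcal A$ as the least sets that satisfy the first two axiom schemes. Call an individual *full* if it lies in $\mathit{Cell}\sqcap F_n$. A full individual $a$ shows some pair at every address. We can thus choose a position $p_a$ such that $a$ shows $p_a[i]$ at each $i$. There are two cases.

- Suppose that $r(a,b)\in\mathcal A$ for some $r\in\{\mathsf h,\mathsf v\}$ and some full $b$ such that $p_b$ is not the $r$-neighbor of $p_a$. Put $a$ in $\mathit{Err}$, and store at $a$ the addresses $i,j$ of a tuple that is $r$-bad for $p_a,p_b$. Attach a fresh tree witnessing the corresponding disjunct of the last axiom. It consists of two paths from $a$ and an $r$-child with two paths. Let $f$ send this child to $b$, and the paths to matching paths of $\mathcal A$.
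- Otherwise, put $a$ in $T_{\tau(p_a)}$. If $\tau(p_a)\ne d_0$, then $p_a[i]\ne(0,0)$ for some $i$. Store $i$ as the $P$-address of $a$, and attach a fresh path witnessing $W^P_{p_a[i],n}$. Let $f$ send it to a matching path of $\mathcal A$.

Exactly the fresh elements belong to $\mathit{New}$. They inherit the addresses of their root and belong to none of $\mathit{Cell}$, $\mathit{Err}$ and $T_d$. The names $W^Z_{\alpha,k}$ hold only where the chosen witnesses need them. Finally, a fresh element $e$ belongs to $F_k$ iff $f(e)$ does.

The axioms that derive the $F_k$ hold because $f$ is a $\Sigma$-homomorphism. Adjacent tiled individuals have neighboring positions, so their tiles are compatible. The other axioms hold by construction.

**(⇐)** Suppose that there is no tiling. Let $\mathcal A$ be the square itself, with its $\mathsf h$- and $\mathsf v$-edges and with every position in $\mathit{Cell}$. Attach to each position $p$ a binary tree of depth $n$ that shows exactly $p[i]$ at each $i$. This ABox is consistent with $\mathcal T_2$: make all $F_k$ true everywhere, put all cells in $\mathit{Err}$, and attach fresh witnesses for an arbitrary bad tuple.

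In any model of $(\mathcal T_2,\mathcal A)$, all positions belong to $F_n$. If none belongs to $\mathit{Err}$, then choosing one tile of each position gives an assignment that respects $H$ and $V$. The origin must then carry a tile other than $d_0$. Hence every model satisfies one of the following:

- the origin shows some $\alpha\ne(0,0)$ at some address;
- for some $r$-bad tuple, some position shows $\alpha,\beta$ at $i,j$ and has an $r$-successor that shows $\alpha',\beta'$ at $i,j$.

Each of these finitely many possibilities yields a tree-shaped CQ rooted at the origin, in which position $(x,y)$ is reached by the path $\mathsf h^x\mathsf v^y$. All these CQs are false at the origin in $\mathcal A$. Their union is a rooted UCQ with one free variable, and it shows that $\mathcal A$ separates. ∎

## C Proofs for Section 5

**Proof of Theorem 3.** Let $\Sigma_a$ contain the symbols of both ABoxes. For $a,b\in\mathsf{Ind}(\mathcal A_1)$, let $L_{ab}$ be the upward closure under $\sqsubseteq_{\mathcal T_1}$ of
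$$\{r\mid r(a,b)\in\mathcal A_1\}\cup\{r^-\mid r(b,a)\in\mathcal A_1\}.$$
If $\mathsf{vis}(r)\not\subseteq L_{ab}$ for some $r(a,b)\in\mathcal A_2$, then a forest model of $\mathcal K_1$ refutes entailment. Otherwise, all models of $\mathcal K_1$ are role-correct for $\mathcal A_2$, and we use the following claim.

**Claim.** Entailment fails iff there are a schedule $\gamma$ and profiles $\pi_a$ for $a\in\mathsf{Ind}(\mathcal A_1)$, each occurring in some finite $\gamma$-certificate, such that:

1. $A\in u_a$ for all $A(a)\in\mathcal A_1$;
2. the graph $G_0$ with these profiles and the edges $(a,L_{ab},b)$, for $L_{ab}\ne\emptyset$, satisfies the conditions on pre-certificates except possibly (C2), and its dependency graph is acyclic;
3. every typing $c$ of $\mathcal A_2$ has $c(a)\in D_a$ for some $a$.

**(⇒)** By Lemma 2, some model $\mathcal I$ of $\mathcal K_1$ falsifies some $q_{\mathcal A_2,n}$. Take the profiles of the individuals in the certificate of Lemma 7. They also occur in its merge, which is finite. Conditions 1 and 3 are immediate. Since $L_{ab}\subseteq L^{\mathcal I}(a,b)$, every requirement imposed by an edge of $G_0$ is also imposed in that certificate. This gives Condition 2.

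**(⇐)** Take pairwise disjoint finite $\gamma$-certificates $G_a$, and identify $a$ with a node of profile $\pi_a$ in $G_a$. Together with the edges of $G_0$, they form a pre-certificate $G$.

Suppose that its dependency graph has a cycle. The cycle cannot stay within one $G_a$, so it uses arcs that come from edges of $G_0$. Between two consecutive such arcs, it follows a path in some $G_a$ from $(a,t)$ to $(a,t')$. If this path is non-empty, then $t'$ precedes $t$ in $\pi_a$, so we can replace the path by a single arc. This produces a cycle for $G_0$, contrary to Condition 2. Hence $G$ comes from a finite certificate.

We realize this certificate as follows. Start with the individuals, putting $p(a)=a$ and $L^{\mathcal I}(a,b)=L_{ab}$. For each element $e$ and each edge $(p(e),L,w)$, add a fresh element $e'$ with $p(e')=w$ and $L^{\mathcal I}(e,e')=L$, and repeat. Interpret concept names by (R1). By Lemma 8 and Conditions 1 and 3, $\mathcal I$ is a model of $\mathcal K_1$ that falsifies some $q_{\mathcal A_2,n}$. By Lemma 2, entailment fails. This proves the claim.

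Lemma 6 provides the available profiles. There are double-exponentially many choices of $\gamma$ and $(\pi_a)_a$, and each can be checked in exponential time. ∎

## D Proofs for Section 6

For $k\ge2$, let $H_k(n)$ be the undirected graph on the strictly increasing $k$-tuples over $\{0,\dots,n-1\}$ that joins $x$ and $y$ whenever
$$x_{i+1}\le y_i\quad(1\le i\le k-1)\qquad\text{and}\qquad y_i\le x_{i+2}\quad(1\le i\le k-2).\tag{1}$$
The next lemma is a variant of the upper bound of Avart et al. [2017] for type-graphs. Its proof uses the stepping-up function of Erdős and Hajnal.

**Lemma 9.** *For every $j$, there are $k$ and $K$ such that $H_k(\exp_j(n))$ is $Kn$-colorable for all $n\geq1$.*

*Proof.* For $j=0$, take $k=2$ and color $x$ by $x_1$. For the induction step, put $l=4k+5$. We show that if $H_k(N)$ is $c$-colorable, then $H_{l+1}(2^N)$ is $l^lc$-colorable.

For $p<q$, let $\delta(p,q)<N$ be the highest bit in which $p$ and $q$ differ. If $p<q<q'$, then $\delta(p,q)\ne\delta(q,q')$, and $\delta(p,q')$ is the larger of the two. Associate with a vertex $x$ the sequence $a_i=\delta(x_i,x_{i+1})$, for $1\le i\le l$. On every interval of indices, this sequence attains its maximum exactly once. The first component of the color of $x$ is the order type of the sequence, that is, the outcome of all comparisons between its entries. There are at most $l^l$ order types.

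Suppose that $x,y$ satisfy (1) and that their sequences $a,b$ have the same order type. The inclusions $[y_i,y_{i+1}]\subseteq[x_{i+1},x_{i+3}]$ and $[x_i,x_{i+1}]\subseteq[y_{i-2},y_i]$ give
$$b_i\le\max(a_{i+1},a_{i+2})\quad(i\le l-2),\qquad a_i\le\max(b_{i-2},b_{i-1})\quad(i\ge3).\tag{2}$$

Call an index $p$ with $3\le p\le l-2$ a *peak* if $a_p$ is the largest of $a_{p-2},\dots,a_{p+2}$. There is no peak, since one would give
$$a_p\le\max(b_{p-2},b_{p-1})<b_p\le\max(a_{p+1},a_{p+2})<a_p.$$

Let $p_0=2k+3$ be the middle index, and let $p_1$ be the position of the maximum of $a$ on $[p_0-2,p_0+2]$. Then $p_1\ne p_0$.

Suppose first that $p_1>p_0$. For $1\le i<k$, let $p_{i+1}$ be the first index after $p_i$ with a larger entry. By induction, $a_{p_i}$ is the maximum on $[p_1-2,p_i]$. As $p_i$ is not a peak, $p_{i+1}$ exists and is at most $p_i+2$. All these indices are at most $p_0+2k=l-2$. Moreover, both $a$ and $b$ attain their maximum on $[p_1-2,p_{i+1}-1]$ at $p_i$. By (2),
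$$a_{p_{i+1}}\le b_{p_i}\quad(i\le k-1),\qquad b_{p_i}\le a_{p_{i+2}}\quad(i\le k-2).$$
Hence $(a_{p_1},\dots,a_{p_k})$ and $(b_{p_1},\dots,b_{p_k})$ are adjacent vertices of $H_k(N)$.

The case $p_1<p_0$ is symmetric, because (2) is invariant under reversing the indices and exchanging $a$ with $b$.

For an order type without peaks, the indices $p_i$ depend only on that order type. As the second component of the color of $x$, we take the color of $(a_{p_1},\dots,a_{p_k})$ in $H_k(N)$. If the order type has a peak, we take any fixed color. Adjacent vertices then differ in at least one component. ∎

**Proof of Theorem 4.** Take $k$ and $K$ from Lemma 9, and put $c=Kn$. The TBox $\mathcal T^n$ consists of
$$\top\sqsubseteq C_1\sqcup\dots\sqcup C_c\sqcup Z_0\sqcup\dots\sqcup Z_{k+1},\qquad C_i\sqcap\exists r.C_i\sqsubseteq\bot\quad(1\le i\le c),$$
$$Z_i\sqsubseteq\exists r.Z_{i-2}\sqcup\exists r^-.Z_{i+1}\quad(0\le i\le k+1),$$
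where disjuncts with an index outside $\{0,\dots,k+1\}$ are omitted. Every $\{r\}$-ABox is consistent with $\mathcal T^n$: add a loop at each individual and make all $Z_i$ true.

The *walk graph* of an ABox $\mathcal A$ has the vertices $(a,i)$, for $a\in\mathsf{Ind}(\mathcal A)$ and $0\le i\le k+1$. For each $r(a,b)\in\mathcal A$, it has the arcs $(a,i)\to(b,i-2)$ and $(b,i)\to(a,i+1)$ whose indices are in range.

**A separating ABox exists.** Consider the increasing tuples $(x_0,\dots,x_{k+1})$ over $\{0,\dots,N-1\}$. Let $\mathcal A$ contain $r(x,y)$ whenever
$$x_1<y_0<x_2<y_1<\dots<x_{k+1}<y_k.$$
For large $N$, Ramsey's theorem shows that $\mathcal A$ is not $c$-colorable, since any $2k+4$ numbers support such a pair $x,y$. In every model of $(\mathcal T^n,\mathcal A)$, some individual therefore belongs to some $Z_i$. From it starts a walk of $N$ steps that keeps its index in range, where each step either follows $r$ and subtracts $2$, or follows $r^-$ and adds $1$.

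For each starting individual and each such sequence of steps, take the corresponding path CQ. The union of these CQs is a rooted UCQ entailed by $(\mathcal T^n,\mathcal A)$. A match in $\mathcal A$ would give a path of length $N$ in the walk graph. There is no such path, because the value $x_i$ of a vertex $(x,i)$ decreases strictly along arcs. Hence $\mathcal A$ separates.

**Every separating ABox is large.** Let $\mathcal A$ satisfy $(k+2)\,|\mathsf{Ind}(\mathcal A)|\le\exp_j(n)$. Put $a$ in $Z_i$ iff an infinite walk of the walk graph starts at $(a,i)$. This satisfies the axioms for the $Z_i$.

Let $U$ be the set of individuals that belong to no $Z_i$. For $a\in U$, let $\lambda(a,i)$ be the length of the longest walk from $(a,i)$. Such a walk repeats no vertex, so $\lambda(a,i)<\exp_j(n)$. If $r(a,b)\in\mathcal A$ with $a,b\in U$, then
$$\lambda(a,1)<\lambda(b,0)<\lambda(a,2)<\lambda(b,1)<\dots<\lambda(a,k+1)<\lambda(b,k).$$
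Thus $a\mapsto(\lambda(a,1),\dots,\lambda(a,k))$ is a homomorphism from the non-isolated part of the graph on $U$ to $H_k(\exp_j(n))$.

By Lemma 9, we can properly color $U$ with $C_1,\dots,C_c$. This expands $\mathcal A$ to a model of $\mathcal T^n$ without new elements or edges, so $\mathcal A$ does not separate. Every separating ABox therefore has more than $\exp_j(n)/(k+2)$ individuals. ∎
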